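\documentclass{article}

\usepackage[utf8]{inputenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsthm, amsfonts, amsmath, amssymb}

\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Area}{Area}
\DeclareMathOperator{\diag}{diag}
\let\phi\varphi
\let\epsilon\varepsilon
\newcommand{\Sph}{\mathbb S}
\newcommand{\T}{\mathbb T}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\CC}{\mathbb C}
\newcommand{\E}{\mathcal E}
\newcommand{\Sh}{\mathcal T}
\renewcommand{\Re}{\mathop{\mathrm{Re}}\nolimits}
\renewcommand{\Im}{\mathop{\mathrm{Im}}\nolimits}

\title{Locally Maximal Metrics for Higher Laplace Eigenvalues on the Torus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{remark}
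\newtheorem{remark}[theorem]{Remark}

\begin{document}

\maketitle

\begin{abstract}
For each odd $k\geqslant 3$ we construct a smooth metric on the torus which is a strict local maximum of the $k$-th normalized Laplace eigenvalue among all Riemannian metrics, in the $C^0$ topology. These maxima are not global. The metrics are induced by $\Sph^1$-equivariant minimal tori in $\Sph^5$, which are twisted analogues of Otsuki tori; they are flat only for $k=3$. The proof is based on an exact computation of the Morse index of an associated harmonic torus in $\Sph^3$.
\end{abstract}

\section{Introduction}

In this paper we study local maxima of the functionals
$$
\bar\lambda_k(g)=\lambda_k(g)\Area(g)
$$
on the space of Riemannian metrics on the torus $\T^2$. Here $0=\lambda_0<\lambda_1\leqslant\lambda_2\leqslant\dots$ are the eigenvalues of the Laplace--Beltrami operator. We call $g_*$ a \emph{strict local maximum} of $\bar\lambda_k$ if for some $\delta>0$ every smooth metric $g$ with $(1-\delta)g_*\leqslant g\leqslant(1+\delta)g_*$ satisfies $\bar\lambda_k(g)\leqslant\bar\lambda_k(g_*)$, with equality only when $g$ is isometric to a constant multiple of $g_*$.

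Nadirashvili~\cite{Nad} and El Soufi and Ilias~\cite{EI} showed that the critical metrics of these functionals come from minimal immersions in spheres. This has produced many explicit critical metrics on the torus, such as those of Otsuki tori~\cite{Pen} and of their bipolar surfaces~\cite{Kar14}, and it is one of the reasons for studying the index of these surfaces~\cite{MP,Mor22}. The underlying question is whether a critical metric actually maximizes the eigenvalue.

For $k=1$ the flat equilateral torus is the global maximum~\cite{Nad}. For $k\geqslant2$ the known answers are negative. The supremum is not attained on the sphere~\cite{KNPP} or on the projective plane~\cite{Kar21}. On the torus, attaching spheres to the equilateral metric gives~\cite{CE}
\begin{equation}\label{eq:intro-ce}
\sup_g\bar\lambda_k(g)\geqslant\frac{8\pi^2}{\sqrt3}+8\pi(k-1)>8\pi k+6\pi,
\end{equation}
and Karpukhin~\cite{Kar13} used this to show that the critical metrics known at the time are not global maxima. Kao, Lai, and Osting~\cite{KLO} conjectured that the first inequality in~\eqref{eq:intro-ce} is an equality. For $k=2$ this, together with non-attainment, is the subject of a recent preprint of Pigazzini~\cite{Pig}.

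Much less is known about local maximality. Karpukhin~\cite{Kar25} derived a second variation formula and used it to show that flat non-rhombic tori do not maximize $\bar\lambda_1$ in their conformal classes. To our knowledge, no local maximum of $\bar\lambda_k$ with $k\geqslant2$ among all metrics was known on any closed surface. Our main result is that the torus has one for every odd $k$.

\begin{theorem}\label{th:intro-main}
For each odd $k\geqslant3$ there is an $\Sph^1$-equivariant minimal immersion $\T^2\looparrowright\Sph^5$ whose induced metric $g_k$ is a strict local maximum of $\bar\lambda_k$. One has
$$
8\pi k<\bar\lambda_k(g_k)<8\pi k+\min\{4\pi,\,20\pi/k\},
$$
so by~\eqref{eq:intro-ce} this maximum is not global. The metric $g_3$ is flat, and $g_k$ is not flat for $k\geqslant5$.
\end{theorem}

For odd $k$ let $F_k$ be the flat torus with lattice generated by $(1,0)$ and $\bigl(\frac12,\frac12\sqrt{k^2+2k}\bigr)$. It is shown in~\cite{KLO} that $F_k$ is a local maximum of $\bar\lambda_k$ among \emph{flat} metrics. The torus $F_1$ is equilateral, and $g_3$ is homothetic to $F_3$. For $k\geqslant5$ the metric $g_k$ lies on a branch which bifurcates from $F_k$, and we obtain the following.

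\begin{corollary}\label{cor:intro-flat}
For odd $k$, the torus $F_k$ is a local maximum of $\bar\lambda_k$ among all metrics if and only if $k=1$ or $k=3$.
\end{corollary}

The metric $g_k$ is conformal to a flat one, with factor proportional to the energy density of a harmonic map $u_k\colon\T^2\to\Sph^3$. These maps belong to the family of equivariant harmonic tori constructed by Morozov~\cite{Mor26}, which also contains the Otsuki tori. The construction and the eigenvalue count in section~\ref{sec:prelim} are due to him; we rederive them because we need the dependence on all real parameters. The main new ingredient is the following index computation.

\begin{theorem}\label{th:intro-index}
The Morse index of $u_k$ as a critical point of the energy is $4k-1$ for $k\geqslant5$, and $4k-2$ for $k=3$.
\end{theorem}

The idea of the proof of Theorem~\ref{th:intro-main} is as follows. A map to $\Sph^3\subset\R^4$ can be used as a test map for $\lambda_k$ if it satisfies $4k$ orthogonality conditions. Theorem~\ref{th:intro-index} provides almost $4k$ directions in which the energy of $u_k$ decreases. The missing directions come from translations and, for $k=3$, from the bifurcation. So for any nearby metric the conditions can be met without increasing the energy. This is a local form of Hersch's argument~\cite{Her}; the comparison between the Morse index and the eigenvalue count comes from~\cite{Kar21,KS}.

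As in~\cite{Mor22}, we separate variables and arrive at matrix Sturm--Liouville problems labelled by an integer $l$. For $l=0$ we show that the nullity is constant in the parameters, and count negative eigenvalues in a limit case. For $l=1$ we find all six solutions of the Jacobi equation, two of them by means of the spectral parameter of~\cite{Uhl,Hit}.

We stress that the result is local. It does not decide the Kao--Lai--Osting conjecture; see Remark~\ref{rem:disc}.

The paper is organised as follows. Section~\ref{sec:prelim} contains the notation and describes the harmonic tori. In section~\ref{sec:metrics} we select the maps $u_k$. Sections~\ref{sec:sep}--\ref{sec:l1} deal with the index. In section~\ref{sec:crit} we give a criterion for local maximality, and in section~\ref{sec:final} we apply it.

\section{Preliminaries}\label{sec:prelim}

\subsection{Notation and definitions}

For $\tau=(\sigma,\ell)$ with $\ell>0$, let $\T_\tau$ be the quotient of the Euclidean plane by the lattice generated by $(2\pi,0)$ and $(-\sigma,\ell)$. We identify different $\T_\tau$ by the linear maps which match these generators. The energy of a map $v\colon\T_\tau\to\Sph^3\subset\R^4$ is $\E_\tau(v)=\int|dv|^2\,dx\,dy$.

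A map $u$ is harmonic if $\Delta u=Vu$, where $\Delta=-\partial_x^2-\partial_y^2$ and $V=|du|^2$. For such $u$ put
$$
L=\Delta-V,\qquad Q(\xi)=\int\bigl(|d\xi|^2-V|\xi|^2\bigr)\,dx\,dy.
$$
The restriction of $Q$ to \emph{tangent} fields, that is, to fields with $\xi\cdot u=0$, is half the second variation of the energy. Its index is the \emph{Morse index} $\Ind u$. A tangent field $\xi$ is a \emph{Jacobi field} if $L\xi$ is pointwise proportional to $u$.

Let $N(u)$ be the number of negative eigenvalues of $L$ on scalar functions. If $V>0$ and $N(u)=k$, then the metric $V(dx^2+dy^2)$ has $\lambda_{k-1}<\lambda_k=1$ and $\bar\lambda_k=\E_\tau(u)$.

The letters $K(m)$ and $E(m)$ denote the complete elliptic integrals with parameter $m$. We use the standard facts on Hill's equation from~\cite{Eas}.

\subsection{Equivariant harmonic tori}

Let $\gamma=(f_1,f_2)\colon\R\to\Sph^3\subset\CC^2$. The map
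\begin{equation}\label{eq:u}
u(x,y)=\bigl(f_1(y)e^{ix},\,f_2(y)\bigr)
\end{equation}
is harmonic if and only if
\begin{equation}\label{eq:ode}
-f_1''+f_1=Vf_1,\qquad -f_2''=Vf_2,\qquad V=|\gamma'|^2+|f_1|^2 .
\end{equation}
Put $z=|f_1|^2$. The quantities $c_j=\Im(\bar f_jf_j')$ and $h=|\gamma'|^2-z$ are constant, and
$$
V=h+2z,\qquad (z')^2=4P(z),\qquad z''=2P'(z),
$$
where
$$
P(z)=z(1-z)(h+z)-c_1^2(1-z)-c_2^2z=(z-z_0)(z-z_1)(z_2-z).
$$
We take the roots as parameters, in the domain
$$
D=\{z_0<0<z_1<z_2<1\}.
$$
Then $h=1-z_0-z_1-z_2$, $c_1=\sqrt{-P(0)}$ and $c_2=\sqrt{-P(1)}$. We normalize the solution by $z(0)=z_1$ and $f_j(0)>0$. The function $z$ oscillates between $z_1$ and $z_2$ with period
$$
T=\int_{z_1}^{z_2}\frac{dz}{\sqrt{P(z)}}=\frac{2K(m)}{\sqrt{z_2-z_0}}\geqslant\frac{\pi}{\sqrt{1-z_0}},\qquad m=\frac{z_2-z_1}{z_2-z_0}.
$$
We write $\bar z$ for the mean value of $z$. We also allow $z_1=z_2\in(0,1)$, with $T=\pi/\sqrt{z_1-z_0}$, and call such solutions \emph{flat}.

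The operator $-\partial_y^2-V$ is the one-gap Lam\'e operator. Indeed, if $P(\zeta)<0$ and $c(\zeta)=\sqrt{-P(\zeta)}$, then direct substitution shows that
$$
\psi_\zeta=\sqrt{|z-\zeta|}\,\exp\Bigl(i\int_0^y\frac{c(\zeta)\,dy}{|z-\zeta|}\Bigr)
\quad\text{solves}\quad -\psi''-V\psi=(\zeta-1)\psi .
$$
In particular $f_1=\psi_0$ and $f_2=\psi_1$. Let $\theta(\zeta)$ be the increment of the phase of $\psi_\zeta$ over one period. It tends to $0$ at $z_0$, and to $\pi$ at $z_1$ and at $z_2$. So $\theta$ is the quasimomentum, and in terms of $\zeta$ the spectrum on the line is $[z_0,z_1]\cup[z_2,\infty)$. The usual formula for the derivative of the quasimomentum gives
\begin{equation}\label{eq:dtheta}
\theta'(\zeta)=\frac{1}{2c(\zeta)}\int_0^T|\psi_\zeta|^2dy=\frac{T\,|\zeta-\bar z|}{2c(\zeta)} .
\end{equation}
Put $\theta_1=\theta(0)$ and $\theta_2=\theta(1)$. Then $0<\theta_1<\pi<\theta_2$ and $f_j(y+T)=e^{i\theta_j}f_j(y)$.

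\begin{proposition}\label{pr:est}
In $D$ we have
\begin{gather}
-z_0\leqslant\frac{\theta_1^2}{T^2},\qquad -z_0\leqslant\frac{\theta_1^2}{\pi^2-\theta_1^2},\label{eq:z0}\\
c_1\leqslant\frac{\bar z\,\theta_1}{T},\qquad \frac{\bar z(\theta_2-\pi)}{T}<c_2\leqslant\frac{2(1-z_0)(\theta_2-\pi)}{T}.\label{eq:c}
\end{gather}
In particular, $c_1<c_2$ whenever $\theta_1\leqslant\theta_2-\pi$.
\end{proposition}

\begin{proof}
The measure $dy$ is the arcsine measure on $[z_1,z_2]$ multiplied by a decreasing function of $z$. By Chebyshev's inequality, $\bar z\leqslant(z_1+z_2)/2$ and $\int_0^T dy/z\geqslant T/\sqrt{z_1z_2}$. Since $\theta_1=c_1\int_0^Tdy/z$ and $c_1^2=-z_0z_1z_2$, we get the first inequality in~\eqref{eq:z0}. The second follows from $T\geqslant\pi/\sqrt{1-z_0}$. The bound on $c_1$ is Jensen's inequality.

For $\zeta>z_2$ we have
$$
-P'(\zeta)>(\zeta-z_0)(2\zeta-z_1-z_2)>\bar z(\zeta-\bar z).
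$$
Hence $d\theta/dc=T(\zeta-\bar z)/(-P'(\zeta))<T/\bar z$, which gives the lower bound on $c_2$. Finally, by~\eqref{eq:dtheta},
$$
\theta_2-\pi\geqslant\frac{T}{2\sqrt{1-z_0}}\int_{z_2}^1\frac{\zeta-\frac{z_1+z_2}2}{\sqrt{(\zeta-z_1)(\zeta-z_2)}}\,d\zeta=\frac{Tc_2}{2(1-z_0)}.\qedhere
$$
\end{proof}

\subsection{The period map}

\begin{proposition}\label{pr:period}
The map $(z_0,z_1,z_2)\mapsto(T,\theta_1,\theta_2)$ is an analytic diffeomorphism of $D$ onto
$$
\Bigl\{0<\theta_1<\pi<\theta_2,\quad T>T_0:=\sqrt{\theta_2^2-\theta_1^2}\Bigr\}.
$$
For fixed $\theta_1,\theta_2$ we have
\begin{equation}\label{eq:dz}
\frac{dz_j}{dT}=\frac{2z_j(1-z_j)}{T(z_j-\bar z)},\qquad j=0,1,2,
\end{equation}
and as $T\to T_0$ the solution tends to the flat one with
\begin{equation}\label{eq:flat}
z_0=-\frac{\theta_1^2}{T_0^2},\qquad z_1=z_2=\frac{\pi^2-\theta_1^2}{T_0^2}.
\end{equation}
\end{proposition}

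\begin{proof}
We use an argument familiar from modulation theory~\cite{FFM}. On the elliptic curve $\mu^2=-P(\zeta)$, the differential $d\theta=T(\zeta-\bar z)\,d\zeta/(2\mu)$ has period $0$ around $[z_1,z_2]$ and period $\pm2\pi$ around $[z_0,z_1]$. The periods do not depend on the parameters. Therefore the variation $\delta\theta$ at fixed $\zeta$ is a single-valued meromorphic function. It is odd in $\mu$, and has at most simple poles at the four branch points. Thus $\delta\theta=R(\zeta)/\mu$ with $\deg R\leqslant2$. Expanding at the branch points, we find
$$
R(z_j)=-\tfrac12T(z_j-\bar z)\,\delta z_j,\qquad R(\zeta)=\delta T\,\zeta^2+O(\zeta).
$$
If $\delta\theta_1=\delta\theta_2=0$, then $R=\delta T\,\zeta(\zeta-1)$. This proves~\eqref{eq:dz} and shows that the map is a local diffeomorphism.

Fix $\theta_1,\theta_2$. Each component of the corresponding level set is a curve parametrized by $T$. By~\eqref{eq:z0} it is bounded. At an end where $T$ stays bounded, it must approach $\partial D$. Limit points with $z_0=z_1=0$ are impossible, since there $T\to\infty$. At the other limit points the potential and its period converge, and hence so does the quasimomentum. The cases $z_0=0$, $z_1=0$, $z_2=1$ would give $\theta_1=0$, $\theta_1=\pi$, $\theta_2=\pi$ respectively. So the limit is flat. Then $\theta(\zeta)=T\sqrt{\zeta-z_0}$, which forces $T=T_0$ and~\eqref{eq:flat}. Consequently, on each component $T$ runs over $(T_0,\infty)$.

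Write $z_1=z_*-\epsilon$ and $z_2=z_*+\epsilon$. Near~\eqref{eq:flat} the functions $T,\theta_1,\theta_2$ are analytic in $(z_0,z_*,\epsilon)$ and even in $\epsilon$. For $\epsilon=0$ the map $(z_0,z_*)\mapsto(\theta_1,\theta_2)$ has the smooth inverse~\eqref{eq:flat}. By the implicit function theorem, exactly one component ends at this point.
\end{proof}

The action $S=\int_0^TV\,dy=T(h+2\bar z)$ satisfies the first variation formula
\begin{equation}\label{eq:dS}
dS=-h\,dT+2c_1\,d\theta_1+2c_2\,d\theta_2 .
\end{equation}

From now on $k\geqslant3$ is odd. We consider solutions with
\begin{equation}\label{eq:closing}
\theta_1=\frac\sigma k,\qquad\theta_2=\pi+\frac\pi k,\qquad T=\frac\ell k .
\end{equation}
Since $k\theta_2\in2\pi\Z$, the map~\eqref{eq:u} descends to $\T_{(\sigma,\ell)}$. Its energy is $2\pi kS$.

\begin{proposition}\label{pr:N}
If~\eqref{eq:closing} holds and $0<\sigma\leqslant\pi$, then $N(u)=k$.
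\end{proposition}

\begin{proof}
The eigenfunctions of $L$ have the form $e^{ilx}\psi(y)$ with $\psi(y+\ell)=e^{il\sigma}\psi(y)$. The eigenvalues are $l^2+\zeta-1$, where $k\theta(\zeta)\equiv\pm l\sigma\pmod{2\pi}$. For $l=0$ the negative ones correspond to $k\theta=0,2\pi,\dots,(k-1)\pi$. The first is simple and the others are double, which gives $k$ in total. For $l=\pm1$ a negative eigenvalue would need $k\theta(\zeta)<\sigma$, which is impossible. For $|l|\geqslant2$ all eigenvalues are positive, because $\zeta\geqslant z_0\geqslant-1/8$ by~\eqref{eq:z0}. The flat case is the same.
\end{proof}

\section{Proof of the main results}

\subsection{The metrics $g_k$}\label{sec:metrics}

Take $\sigma=\pi$ in~\eqref{eq:closing}, and regard $S$ and $h$ as functions of $T\geqslant T_0=\pi\sqrt{1+2/k}$. By~\eqref{eq:dS} and~\eqref{eq:flat},
\begin{equation}\label{eq:h0}
S'(T)=-h(T),\qquad h(T_0)=\frac{\theta_2^2+2\theta_1^2-2\pi^2}{T_0^2}=-\frac{\pi^2(k-3)(k+1)}{k^2T_0^2}.
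\end{equation}

\begin{proposition}\label{pr:max5}
If $k\geqslant5$, then $S$ attains its maximum at some $T_*\in(T_0,\infty)$. This is a strict local maximum, $h(T_*)=0$, and
$$
4<S(T_*)<4+\frac{10}{k^2}.
$$
\end{proposition}

\begin{proof}
By~\eqref{eq:h0}, $S$ increases near $T_0$. Let $T\to\infty$. By Proposition~\ref{pr:est}, $z_0=O(T^{-2})$ and $c_2=O(T^{-1})$. Since $c_2^2=(1-z_0)(1-z_1)(1-z_2)$, we get $z_2\to1$. The formula for $T$ now gives $z_1-z_0=O(e^{-T/2})$, and
$$
\bar zT=z_0T+2\sqrt{z_2-z_0}\,E(m)\to2 .
$$
By~\eqref{eq:c}, $1-z_2$ lies between positive multiples of $T^{-4}$ and $T^{-2}$. Hence $h=(1-z_2)-z_0-z_1$ is positive for large $T$, and $hT\to0$. So $S$ eventually decreases, and its limit is $4$. Thus the maximum is attained and exceeds $4$. It is strict because $S$ is analytic.

For the upper bound, fix $T=T_*>\pi$ and let $\theta_1=\theta_2-\pi=r\pi/k$ with $0<r\leqslant1$. As $r\to0$ we have $z_0\to0$ and $z_2\to1$, so
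$$
S\to4E(m)-2(1-m)K(m).
$$
This expression has derivative $(E-(1-m)K)/m>0$ and tends to $4$ as $m\to1$, so it is less than $4$. Along the path, $-z_0\leqslant1/24$ by~\eqref{eq:z0}. Hence~\eqref{eq:dS} and~\eqref{eq:c} give
$$
\frac{dS}{dr}=\frac{2\pi}{k}(c_1+c_2)\leqslant\frac{2\pi^2r}{k^2T}\Bigl(1+\frac{25}{12}\Bigr).
$$
Integrating, we obtain $S(T_*)<4+37\pi/(12k^2)<4+10/k^2$.
\end{proof}

\begin{proposition}\label{pr:max3}
If $k=3$, then $h(T_0)=0$. With $\epsilon=(z_2-z_1)/2$ we have $S=S(T_0)-c\,\epsilon^4+O(\epsilon^6)$ for some $c>0$.
\end{proposition}

\begin{proof}
The first claim is~\eqref{eq:h0}. At $T_0$ we have $z_0=-\frac1{15}$ and $z_*=\frac8{15}$. The formula for $T$, with $z=z_*+\epsilon\cos t$, shows that
$$
\bar z=z_*-\frac{\epsilon^2}{4(z_*-z_0)}+O(\epsilon^4).
$$
Put $G(z)=z(1-z)$. By~\eqref{eq:dz}, as $T\to T_0$ we have $d(\epsilon^2)/dT\to4G(z_*)/T_0>0$, and
$$
\frac T2\,\frac{dh}{dT}=\sum_{j=0}^2\frac{G(z_j)}{\bar z-z_j}\ \to\ \frac{G(z_0)}{z_*-z_0}+\frac{G(z_*)}{2(z_*-z_0)}-2G'(z_*)=\frac{-16+28+18}{135}>0 .
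$$
Since $S'=-h$, the claim follows.
\end{proof}

For $k=3$ put $T_*=T_0$. For every odd $k\geqslant3$ let $\tau_*=(\pi,kT_*)$, and let $u_k$ be the map~\eqref{eq:u} on $\T_{\tau_*}$ with $T=T_*$. Write $\E_*=2\pi kS(T_*)$ for its energy. For this map
\begin{equation}\label{eq:star}
h=0,\qquad V=2z,\qquad 0<c_1<c_2 .
\end{equation}
The last inequality is Proposition~\ref{pr:est} for $k\geqslant5$. For $k=3$ it follows from the explicit formula
\begin{equation}\label{eq:u3}
u_3=\Bigl(\sqrt{\tfrac8{15}}\,e^{i(x+y/\sqrt{15})},\ \sqrt{\tfrac7{15}}\,e^{4iy/\sqrt{15}}\Bigr),\qquad\tau_*=(\pi,\pi\sqrt{15}),\qquad\E_*=\frac{32\pi^2}{\sqrt{15}}.
\end{equation}

Since $\sigma=\pi$, the function $\bar f_1e^{ix}$ also descends to $\T_{\tau_*}$. Consider
$$
\Psi=\Bigl(\tfrac1{\sqrt2}f_1e^{ix},\ \tfrac1{\sqrt2}\bar f_1e^{ix},\ f_2\Bigr)\colon\T_{\tau_*}\to\Sph^5 .
$$
We have $|\Psi_x|^2=|\Psi_y|^2=z$, $\Psi_x\cdot\Psi_y=0$ and $\Delta\Psi=2z\Psi$. So $\Psi$ is a minimal immersion. Its induced metric is
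$$
g_k=z(y)(dx^2+dy^2),
$$
which is flat exactly when $k=3$. By Proposition~\ref{pr:N}, $\bar\lambda_k(g_k)=\E_*$. The bounds in Theorem~\ref{th:intro-main} now follow from Proposition~\ref{pr:max5} and~\eqref{eq:u3}. It remains to prove local maximality.

\subsection{Separation of variables}\label{sec:sep}

The map $u=u_k$ has two commuting families of symmetries. They act on vector fields along $u$, defined on the plane, by
$$
(\mathcal R_t\xi)(x,y)=\diag(e^{-it},1)\,\xi(x+t,y),\qquad
(\Sh\xi)(x,y)=\diag(1,e^{-i\theta_2})\,\xi(x-\theta_1,y+T).
$$
Here the diagonal matrices are rotations of $\R^4$. We complexify the fields, and extend these rotations complex linearly to $\R^4\otimes\CC$. The dot product is extended bilinearly and $Q$ is extended as a Hermitian form.

We say that $\xi$ has \emph{weight} $l$ if $\mathcal R_t\xi=e^{ilt}\xi$. Such a field descends to the torus exactly when $\Sh^k\xi=\xi$. The joint eigenspaces of $\mathcal R_t$ and $\Sh$ are $Q$-orthogonal. For each $l$ the Jacobi equation is a system of three ordinary differential equations of second order, so it has a six-dimensional space of solutions.

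\subsection{Case $l=0$}\label{sec:l0}

\begin{proposition}\label{pr:l0}
On real tangent fields of weight $0$, the index of $Q$ is at least $2k-1$ if $k\geqslant5$, and at least $2k-2$ if $k=3$.
\end{proposition}

\begin{proof}
These fields are $(\xi_1(y)e^{ix},\xi_2(y))$, where $(\xi_1,\xi_2)\in\CC^2$ is orthogonal to $\gamma$ and $\xi_j(y+kT)=e^{ik\theta_j}\xi_j(y)$. Up to the factor $2\pi$, the form $Q$ equals
$$
q(\xi)=\int_0^{kT}\bigl(|\xi_1'|^2+(1-V)|\xi_1|^2+|\xi_2'|^2-V|\xi_2|^2\bigr)\,dy .
$$
This form, with these boundary conditions, makes sense at every point of $D$. After rescaling $y$ and multiplying $\xi_j$ by $e^{-i\theta_jy/T}$, it depends continuously on the parameters.

We first compute its nullity. The Jacobi equation has the solutions $\gamma'$, $(if_1,0)$ and $(0,if_2)$. They satisfy the boundary conditions, and they are independent because $z$ is not constant. A variation of $(z_0,z_1,z_2)$ gives a solution $\xi$ with
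$$
\xi_j(y+kT)-e^{ik\theta_j}\xi_j(y)=k\,e^{ik\theta_j}\bigl(i\,\delta\theta_j\,f_j(y)-\delta T\,f_j'(y)\bigr).
$$
By Proposition~\ref{pr:period}, the right-hand side vanishes only for the zero variation. So we have found all solutions, and the nullity is $3$ throughout $D$. Since $D$ is connected, the index of $q$ is constant on $D$.

Now let $z_0\to0$ and $z_2\to1$ with $z_1$ fixed. The limit solution is real: $\gamma=(\cos\phi,\sin\phi)$ with $\phi(y+T)=-\phi(y)$, $\theta_1=0$ and $\theta_2=\pi$. The index is lower semicontinuous, so it is enough to estimate it in this limit. There the tangent fields split $q$-orthogonally into
$$
(0,i\psi),\qquad \chi\cdot(-\sin\phi,\cos\phi),\qquad\text{and multiples of }(i,0).
$$
Here $\psi$ and $\chi$ are real and $kT$-antiperiodic, because $k$ is odd. Recall that the antiperiodic eigenfunctions of a Hill operator with $k$ zeros per period are the $k$-th and the $(k+1)$-th ones.

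For $\psi$ the operator is $-\partial_y^2-V$. It has the eigenfunctions $\pm\sqrt{z-z_1}$ (with the sign changing at each zero) and $\sin\phi$. Both have $k$ zeros, and their eigenvalues are $z_1-1<0$ and $0$. This gives $k$ negative eigenvalues. For $\chi$ we get a Hill operator whose kernel contains $\phi'$, which has $k$ zeros. This gives at least $k-1$ negative eigenvalues. So the index is at least $2k-1$ on $D$, which settles the case $k\geqslant5$.

Let $k=3$. Write $\gamma=(\cos\phi\,e^{i\alpha_1},\sin\phi\,e^{i\alpha_2})$, and put $\chi=\delta\phi$ and $\beta_j=\delta\alpha_j'$. At~\eqref{eq:u3} the quantities $\phi,\alpha_1',\alpha_2'$ are constant, and
$$
q=\int_0^{3T}\bigl(\chi'^2+\beta_1^2\cos^2\phi+\beta_2^2\sin^2\phi+2\chi(\alpha_2'\beta_2-\alpha_1'\beta_1)\sin2\phi\bigr)\,dy .
$$
If $\chi$ has mean zero, then so do the minimizing $\beta_j$, and the minimum is $\int(\chi'^2-(2\pi/T)^2\chi^2)\,dy$. This is negative on the four-dimensional space of functions with frequencies $2\pi/(3T)$ and $4\pi/(3T)$.
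\end{proof}

\subsection{Case $l=1$}\label{sec:l1}

Write $u=(U_1,U_2)\in\CC^2$. Let $e_1=(1,-i,0,0)/\sqrt2$ and $e_2=(0,0,1,-i)/\sqrt2$ in $\R^4\otimes\CC$, so that $u\cdot\bar e_j=U_j/\sqrt2$. Infinitesimal rotations of $\Sph^3$ give two Jacobi fields of weight $1$:
$$
J_+=U_2\bar e_1-U_1\bar e_2,\qquad J_-=\bar U_2\bar e_1-U_1e_2,\qquad\Sh J_\pm=e^{\pm i\theta_2}J_\pm .
$$

\begin{proposition}\label{pr:floquet}
Let $\xi$ be a Jacobi field of weight $1$ along $u_k$ such that $\Sh\xi=e^{i\kappa}\xi$ with $\kappa$ real. Then $\xi$ is a multiple of $J_+$ or of $J_-$.
\end{proposition}

\begin{proof}
Since $e^{i\theta_2}\ne e^{-i\theta_2}$, it suffices to find four independent Jacobi fields of weight $1$ which are eigenvectors of $\Sh$ with eigenvalues off the unit circle.

Put $w=x+iy$. By conformal invariance, $e^{iw}u_w$ and $e^{i\bar w}u_{\bar w}$ are Jacobi fields of weight $1$. Their eigenvalues have moduli $e^{-T}$ and $e^T$. By~\eqref{eq:star}, $u_w\cdot u_w=-ic_1/2$ is a nonzero constant. Hence the linear map
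\begin{equation}\label{eq:hopf}
\xi\mapsto(\xi_w\cdot u_w,\ \xi_{\bar w}\cdot u_{\bar w})
\end{equation}
is injective on the span of these two fields. We shall find two more fields in its kernel.

Identify $(U_1,U_2)$ with the quaternion $U_1+U_2\,\mathbf j$. From now on the imaginary unit of $\CC^2$ is written $\mathbf e$, while $i$ is the unit of the complexification. Imaginary quaternions are vectors in $\R^3$, with $[a,b]=2a\times b$. The form $A=du\,u^{-1}$ satisfies
$$
\partial_xA_y-\partial_yA_x=[A_x,A_y],\qquad\partial_xA_x+\partial_yA_y=0 .
$$
The field $\xi=\eta u$ changes $A$ by $\delta A=d\eta+[\eta,A]$. It is a Jacobi field if and only if $\delta A$ is divergence free.

Let $s,t\in\CC$ satisfy $s^2+t^2=s$. Then the system
\begin{equation}\label{eq:lax}
\eta_x=[sA_x+tA_y,\eta],\qquad\eta_y=[sA_y-tA_x,\eta]
\end{equation}
is compatible. Its solutions give Jacobi fields. Indeed, with $X=\operatorname{ad}A_x$ and $Y=\operatorname{ad}A_y$, the divergence of $\delta A$ is
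$$
\bigl(t[X,Y]+((s-1)X+tY)(sX+tY)+((s-1)Y-tX)(sY-tX)\bigr)\eta=0 .
$$
Moreover, $\delta A_w$ and $\delta A_{\bar w}$ are multiples of $[A_w,\eta]$ and $[A_{\bar w},\eta]$. So these fields lie in the kernel of~\eqref{eq:hopf}.

We have $u=\exp(x\mathbf e/2)\,\gamma\exp(x\mathbf e/2)$. Put
$$
n=\gamma\,\mathbf e\,\gamma^{-1},\qquad a=\tfrac12(\mathbf e+n),\qquad b=\gamma'\gamma^{-1}.
$$
Then $A_x$ and $A_y$ are the conjugates of $a$ and $b$ by $\exp(x\mathbf e/2)$. Using $h=0$, one finds
$$
\mathbf e\cdot n=2z-1,\qquad\mathbf e\cdot b=c_1+c_2,\qquad n\cdot b=c_1-c_2,\qquad|b|^2=z,\qquad n'=2b\times n .
$$
A field of weight $1$ has $\eta=e^{ix}\exp(x\mathbf e/2)\,\nu(y)\exp(-x\mathbf e/2)$. For it,~\eqref{eq:lax} reads
\begin{equation}\label{eq:lax2}
2(p+tb)\times\nu=i\nu,\qquad\nu'=2(sb-ta)\times\nu,\qquad\text{where } p=\tfrac12\bigl((s-1)\mathbf e+sn\bigr).
\end{equation}

Choose $s$ so that $2s-1=c_2/c_1$. Then $s>1$ by~\eqref{eq:star}, so $t=i\beta$ with $\beta=\pm\sqrt{s^2-s}$ real and nonzero. We have $p\cdot b=0$ and $|p|^2=\frac14+\beta^2z$, so
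$$
(p+tb)\cdot(p+tb)=\tfrac14 .
$$
Thus the first equation in~\eqref{eq:lax2} defines a complex line for each $y$. By compatibility, the second equation preserves these lines. For each sign of $\beta$ we therefore get a Jacobi field of weight $1$ that is unique up to a scalar. It is an eigenvector of $\Sh$, with eigenvalue of modulus $|\nu(T)|/|\nu(0)|$.

To compute this modulus, put $\Omega=i\,\nu\times\bar\nu/|\nu|^2\in\R^3$. The second equation in~\eqref{eq:lax2} gives $(\log|\nu|^2)'=-4\beta\,a\cdot\Omega$. The first gives
$$
\Omega=\frac{\beta\,p\times b-p/2}{|p|^2}.
$$
To see this, rotate so that $p+tb=\frac12(i\sinh r,0,\cosh r)$; then $\nu$ is a multiple of $(i\cosh r,1,\sinh r)$, and both sides equal $(0,\tanh r,-1/\cosh r)$. Furthermore, $a\cdot p=(2s-1)z/2$ and $a\cdot(p\times b)=-z'/4$. The term containing $z'$ integrates to zero over a period, and so
$$
\log\frac{|\nu(T)|^2}{|\nu(0)|^2}=\beta(2s-1)\int_0^T\frac{z\,dy}{\frac14+\beta^2z}.
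$$
This is nonzero and has the sign of $\beta$. Hence the two fields are independent, and their eigenvalues are off the unit circle.
\end{proof}

\begin{proposition}\label{pr:l1}
On real tangent fields made of the weights $\pm1$, the index of $Q$ is at least $2k$.
\end{proposition}

\begin{proof}
For real $\kappa$, let $Q_\kappa$ be the form $Q$, integrated over $[0,2\pi]\times[0,T]$, on tangent fields of weight $1$ with $\Sh\xi=e^{i\kappa}\xi$. Put $\kappa_0=2\pi-\theta_2=\pi-\pi/k$. We prove the following.

\begin{claim}
The form $Q_\kappa$ has a negative direction for every $\kappa\in[-\kappa_0,\kappa_0]$.
\end{claim}

First take $\kappa=0$ and $\xi=\bar e_1-(\bar e_1\cdot u)u$. Using $\Delta U_1=VU_1$ and $V=2z$, we get
$$
Q_0(\xi)=\int\Bigl(-V+V|U_1|^2+\tfrac12|dU_1|^2\Bigr)dx\,dy=2\pi\int_0^T(3z^2-2z)\,dy .
$$
For $h=0$ we have $z''/2=P'(z)=2z-3z^2+c_1^2-c_2^2$. Hence
$$
Q_0(\xi)=2\pi T(c_1^2-c_2^2)<0 .
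$$

By Proposition~\ref{pr:floquet}, $Q_\kappa$ is nondegenerate for $|\kappa|<\kappa_0$, so its index is constant on this interval. At $-\kappa_0$ the kernel is spanned by $J_+$, and at $\kappa_0$ by $J_-$. Multiplication by $e^{iry}$ shifts $\kappa$ by $rT$. Therefore the derivative in $\kappa$ of the vanishing eigenvalue has the sign of
$$
\Im\bigl(\partial_yJ_\pm\cdot\overline{J_\pm}\bigr)=c_1\pm c_2 .
$$
By~\eqref{eq:star}, this eigenvalue increases through zero at $-\kappa_0$ and decreases through zero at $\kappa_0$. In both cases it is positive on the inner side. So the index at the endpoints equals the index inside, and the claim is proved.

The segment $[-\kappa_0,\kappa_0]$ contains exactly $k$ points of $\frac{2\pi}k\Z$. The corresponding negative directions descend to the torus and are mutually $Q$-orthogonal. Their real and imaginary parts span a negative space of real dimension $2k$.
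\end{proof}

\subsection{A criterion for local maximality}\label{sec:crit}

Let $u=u_k$. By Propositions~\ref{pr:l0} and~\ref{pr:l1}, the form $Q$ is negative definite on a space $X$ of smooth real tangent fields with
\begin{equation}\label{eq:X}
\dim X=4k-1\quad(k\geqslant5),\qquad\dim X=4k-2\quad(k=3).
\end{equation}
Let $\phi_0,\dots,\phi_{k-1}$ be the first $k$ eigenfunctions of $g_k$. For a map $v$ with values in $\R^4$ put
$$
\mathcal M(v)=\Bigl(\int v\,\phi_j\,dA_{g_k}\Bigr)_{j=0}^{k-1}\in\R^{4k}.
$$
Note that $\mathcal M(u)=0$.

\begin{proposition}\label{pr:inj}
Let $X'$ be a space of tangent fields on which $Q$ is negative definite. Let $Y$ be a space of Jacobi fields on $\T_{\tau_*}$ with $Y\cap\ker L=0$. Then $\mathcal M$ is injective on $X'\oplus Y$.
\end{proposition}

\begin{proof}
Suppose that $\mathcal M(\xi+\eta)=0$ with $\xi\in X'$ and $\eta\in Y$. By Proposition~\ref{pr:N}, $Q(\xi+\eta)\geqslant0$, with equality only if $L(\xi+\eta)=0$. On the other hand, $Q(\xi+\eta)=Q(\xi)$ because $\eta$ is a Jacobi field. Hence $\xi=0$, then $L\eta=0$, and so $\eta=0$.
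\end{proof}

\begin{proposition}\label{pr:crit}
Let $Y$ be as above, with $\dim X+\dim Y=4k$. Suppose that we are given smooth maps $v_{\tau,\xi}\colon\T_\tau\to\Sph^3$, for all $\tau=(\sigma,\ell)$ near $\tau_*$ with $\sigma\leqslant\pi$ and all small $\xi\in X\oplus Y$, such that
\begin{itemize}
\item[(i)] $v_{\tau,\xi}$ is continuous in $(\tau,\xi)$ and $v_{\tau_*,\xi}=u+\xi+o(|\xi|)$, both in the uniform norm;
\item[(ii)] $\E_\tau(v_{\tau,\xi})\leqslant\E_*$, with equality only if $\tau=\tau_*$ and $v_{\tau,\xi}$ is a translate of $u$.
\end{itemize}
Then $g_k$ is a strict local maximum of $\bar\lambda_k$.
\end{proposition}

\begin{proof}
Let $g^n$ be smooth metrics converging uniformly to $g_k$. Their Beltrami coefficients tend to zero uniformly. By the continuous dependence of normalized solutions of the Beltrami equation on the coefficient~\cite{AB}, there are conformal diffeomorphisms $W_n\colon(\T^2,g^n)\to\T_{\tau_n}$ such that $\tau_n\to\tau_*$ and $W_n$ tends uniformly to the identity. The reflection $x\mapsto-x$ preserves $\T_{\tau_*}$ and $g_k$, and it replaces $\sigma_n$ by $2\pi-\sigma_n$. So we may assume that $\sigma_n\leqslant\pi$.

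The Dirichlet forms and the area forms of $g^n$ converge to those of $g_k$, with relative error tending to zero. Also $\lambda_{k-1}(g_k)<\lambda_k(g_k)$. Hence the span of the first $k$ eigenfunctions of $g^n$ has a basis $\phi_j^n$ which converges to $\phi_j$ in $L^2$. By (i), the maps
$$
\xi\mapsto\Bigl(\int(v_{\tau_n,\xi}\circ W_n)\,\phi_j^n\,dA_{g^n}\Bigr)_{j=0}^{k-1}
$$
converge uniformly on a small ball to $\mathcal M(v_{\tau_*,\xi})=\mathcal M(\xi)+o(|\xi|)$. By Proposition~\ref{pr:inj}, $\mathcal M$ is an isomorphism of $X\oplus Y$ onto $\R^{4k}$. So the limit map has degree $\pm1$ on a sufficiently small ball, and for large $n$ the $n$-th map has a zero $\xi_n$ in it.

Put $v=v_{\tau_n,\xi_n}$. The four components of $v\circ W_n$ are orthogonal to the first $k$ eigenfunctions of $g^n$, and the sum of their squares is $1$. By the variational principle and the conformal invariance of the energy,
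$$
\lambda_k(g^n)\Area(g^n)\leqslant\E_{\tau_n}(v)\leqslant\E_*=\bar\lambda_k(g_k).
$$
If equality holds, then $\tau_n=\tau_*$, the map $v$ is a translate of $u$, and the components of $v\circ W_n$ are $\lambda_k$-eigenfunctions. Then $\lambda_k(g^n)\,g^n=W_n^*\bigl(|dv|^2(dx^2+dy^2)\bigr)$, which is isometric to $2g_k$.
\end{proof}

\subsection{End of the proof}\label{sec:final}

Let $\Pi(v)=v/|v|$.

\begin{proof}[Proof of Theorem~\ref{th:intro-main}]
It remains to construct the families required in Proposition~\ref{pr:crit}.

\textit{Case $k\geqslant5$.} Take $Y=\R u_y$. We have $Lu_y=V'u\ne0$, so $Y\cap\ker L=0$. By Proposition~\ref{pr:period}, for $\tau$ near $\tau_*$ the conditions~\eqref{eq:closing} define a harmonic map $u^\tau$ on $\T_\tau$, which depends analytically on $\tau$. By~\eqref{eq:dS}, its energy satisfies
\begin{equation}\label{eq:dE}
d\,\E_\tau(u^\tau)=4\pi c_1\,d\sigma-2\pi h\,d\ell .
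\end{equation}
Since $c_1>0$, Proposition~\ref{pr:max5} shows that for $\sigma\leqslant\pi$ we have $\E_\tau(u^\tau)\leqslant\E_*$, with equality only at $\tau_*$.

For $\xi\in X$ and small $y_0\in\R$ define, in the coordinates of $\T_{\tau_*}$,
$$
v_{\tau,\,\xi+y_0u_y}(x,y)=\Pi(u^\tau+\xi)(x,y+y_0).
$$
The energy does not depend on $y_0$. As a function of $\xi$ it is critical at $0$, and its Hessian there is close to $2Q|_X$. Hence
$$
\E_\tau(v_{\tau,\,\xi+y_0u_y})\leqslant\E_\tau(u^\tau)-c|\xi|^2
$$
for some $c>0$, uniformly in $\tau$ near $\tau_*$. Both conditions of Proposition~\ref{pr:crit} follow.

\textit{Case $k=3$.} Here $\tau_*$ lies on the boundary of the region in which the maps $u^\tau$ exist, so we use $\epsilon$ as a parameter instead of $\ell$. By the last paragraph of the proof of Proposition~\ref{pr:period}, for $(\sigma,\epsilon)$ near $(\pi,0)$ there is a solution with $\theta_1=\sigma/3$, $\theta_2=4\pi/3$ and $z_2-z_1=2\epsilon$. It depends analytically on $(\sigma,\epsilon)$. Its length $\ell(\sigma,\epsilon)=3T$, its constant $h$ and its energy $\E(\sigma,\epsilon)$ are even in $\epsilon$. By~\eqref{eq:dE} and Proposition~\ref{pr:max3}, for $\sigma\leqslant\pi$,
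\begin{equation}\label{eq:quartic}
\E(\sigma,\epsilon)\leqslant\E_*-c\,(\epsilon^4+\pi-\sigma),\qquad h^2\leqslant C(\epsilon^4+\pi-\sigma),
\end{equation}
with constants $c,C>0$.

Write $f_j=e^{i\theta_jy/T}\tilde f_j(2\pi y/T)$, where $\tilde f_j$ is $2\pi$-periodic. For $B=\epsilon e^{i\omega}\in\CC$, let $u^{\sigma,B}$ be the harmonic map obtained by replacing $\tilde f_j(\cdot)$ with $\tilde f_j(\cdot+\omega)$. For $\epsilon=0$ the functions $\tilde f_j$ are constant, so this is well defined. We have $z=z_*-\epsilon\cos(2\pi y/T)+O(\epsilon^2)$, and hence the first-order terms of $\tilde f_j$ are pure first harmonics. Thus
$$
u^{\pi,B}=u+\eta_B+O(|B|^2),
$$
where $\eta_B$ is real linear in $B$. The lattice changes only to second order, so $\eta_B$ is a Jacobi field on $\T_{\tau_*}$. Also $L\eta_B=-2\epsilon\cos(2\pi y/T+\omega)\,u$. So $Y=\{\eta_B\}$ is two-dimensional and $Y\cap\ker L=0$.

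We need one more deformation. Let $u_\rho$ be the map~\eqref{eq:u3} with $\frac8{15}$ and $\frac7{15}$ replaced by $\frac8{15}+\rho$ and $\frac7{15}-\rho$. All the maps $u_\rho$ are harmonic on $\T_{\tau_*}$. For any fixed map $v$,
$$
\partial_\ell\,\E_{(\sigma,\ell)}(v)=\frac1\ell\int\bigl(|v_x|^2-|v_y|^2\bigr)\,dx\,dy .
$$
This equals $4\pi\rho$ for $u_\rho$ on $\T_{\tau_*}$, and $-2\pi h$ for $u^{\sigma,B}$ on its own torus. Put $d=\ell-\ell(\sigma,|B|)$ and, for $\xi\in X$,
$$
v_{\tau,\,\xi+\eta_B}=\Pi\bigl(u^{\sigma,B}+u_\rho-u+\xi\bigr),\qquad\rho=-Md,
$$
where $M$ is a large constant. For $\tau=\tau_*$ we have $d=O(|B|^2)$, so condition (i) holds.

Fix $(\sigma,B)$ and expand the energy in $(d,\rho,\xi)$. The constant term is $\E(\sigma,\epsilon)$. Since $u^{\sigma,B}$ is harmonic, the linear term is $-2\pi hd$. The field $\partial_\rho u_\rho$ is a Jacobi field, so at $(\sigma,B)=(\pi,0)$ the quadratic term is
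$$
Q(\xi)+4\pi\rho d+\alpha d^2+d\,\Lambda(\xi),
$$
where $\alpha$ is a constant and $\Lambda$ is a linear functional. For $\rho=-Md$ and large $M$ it is at most $-2c'|\xi|^2-3\pi Md^2$, with $c'>0$. By continuity, in a neighbourhood depending on $M$,
\begin{align*}
\E_\tau(v_{\tau,\,\xi+\eta_B})&\leqslant\E(\sigma,\epsilon)+2\pi|hd|-2\pi Md^2-c'|\xi|^2\\
&\leqslant\E(\sigma,\epsilon)+\frac{\pi h^2}M-\pi Md^2-c'|\xi|^2 .
\end{align*}
Take $M>2\pi C/c$. By~\eqref{eq:quartic}, the right-hand side is at most $\E_*$, with equality only for $B=0$, $\xi=0$ and $\tau=\tau_*$. This is condition (ii).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:intro-index}]
The lower bounds are~\eqref{eq:X}. By Proposition~\ref{pr:inj}, $\Ind u_k\leqslant4k-\dim Y$. The spaces $Y$ constructed above have dimension $1$ for $k\geqslant5$ and $2$ for $k=3$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:intro-flat}]
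The case $k=1$ is Nadirashvili's theorem~\cite{Nad}. For odd $k\geqslant3$, the flat solution with $\sigma=\pi$ lives on $\T_{(\pi,kT_0)}$, where $kT_0=\pi\sqrt{k^2+2k}$. This torus is homothetic to $F_k$. So the case $k=3$ is contained in Theorem~\ref{th:intro-main}.

Let $k\geqslant5$. The metrics $V(dx^2+dy^2)$ on $\T_{(\pi,kT)}$ converge smoothly to the flat one as $T\to T_0$. By Proposition~\ref{pr:N} they have $\bar\lambda_k=2\pi kS(T)$, and $S'(T_0)>0$ by~\eqref{eq:h0}.
\end{proof}

\begin{remark}[Discussion]\label{rem:disc}
Theorem~\ref{th:intro-main} is consistent with the Kao--Lai--Osting conjecture, but we have not been able to prove that conjecture for any $k\geqslant3$. The theorem does show that a proof cannot consist in finding, at every smooth metric, a small perturbation which increases $\bar\lambda_k$. Indeed, for every odd $k\geqslant3$ there is a smooth metric without such a perturbation. Its value is less than the conjectured supremum by an amount which stays bounded as $k\to\infty$, while both numbers grow like $8\pi k$.

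We have not shown that the maximum point $T_*$ in Proposition~\ref{pr:max5} is unique; the theorem holds for any choice of it. It is natural to ask whether, up to isometry and scaling, $g_k$ is the only smooth local maximum of $\bar\lambda_k$ on the torus.
\end{remark}

\end{document}
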